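\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rev}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{Reconstructing Caterpillars from Cards of Half Their Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ell$-deck of a graph is the multiset of its $\ell$-vertex induced subgraphs. Hunter proved that an $n$-vertex caterpillar is determined by its $(n/2+O(1))$-deck, and Kostochka, Qu, Ritter and West lowered this to $\lfloor n/2\rfloor+1$. We remove the dependence on $n$: every caterpillar of sufficiently large diameter $D$ is determined, among all graphs, by its $(\lfloor D/2\rfloor+3)$-deck. This is exactly optimal, since the $(\lfloor D/2\rfloor+2)$-deck is insufficient for every $D\ge5$.
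\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work with finite simple graphs. For $\ell\le |V(G)|$, the \emph{$\ell$-deck} $\mathcal D_\ell(G)$ is the multiset of isomorphism types of the $\ell$-vertex induced subgraphs (\emph{cards}) of $G$. We call $G$ \emph{reconstructible} from this deck if every graph with the same $\ell$-deck is isomorphic to $G$. A \emph{caterpillar} is a tree on at least three vertices whose non-leaf vertices form a path, its \emph{spine}.

N\'ydl \cite{nydl} conjectured that $n$-vertex trees are distinguished by their $(\lfloor n/2\rfloor+1)$-decks, and gave pairs of caterpillars for which smaller cards fail. For general trees, Groenland, Johnston, Scott and Tan \cite{gjst} showed that cards of size $(8/9+o(1))n$ are enough, and Kostochka, Nahvi, West and Zirlin \cite{trees} obtained $5n/6+O(1)$. For caterpillars, Hunter \cite{hunter} reached $n/2+O(1)$. Kostochka, Qu, Ritter and West \cite{kqrw} then proved that $\lfloor n/2\rfloor+1$ suffices when $n\ge48$.

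N\'ydl's caterpillars are nearly paths, so one may ask whether it is their order or their diameter $D$ that forces large cards. There are two partial answers, both assuming that the graph is already known to be a caterpillar. Hunter's argument, given also the degree sequence, uses cards of size $D/2+O(\sqrt{n}\log n)$, and the low-diameter argument of \cite[Section~2]{kqrw} uses cards of size $D+3$. We show that half the diameter is enough, whatever the number of leaves and with no prior knowledge of the graph.

\begin{thm}\label{main}
Let $G$ be a caterpillar of diameter $D$, and suppose that
\[\max\{\lfloor D/2\rfloor+3,\ 10^5\}\le \ell\le |V(G)|.\]
Then $G$ is reconstructible from its $\ell$-deck.
\end{thm}

The additive constant cannot be improved.

\begin{thm}\label{sharp}
For every $D\ge5$ there are non-isomorphic caterpillars of diameter $D$ with the same $(\lfloor D/2\rfloor+2)$-deck. They may be taken to have arbitrarily many vertices.
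\end{thm}

Thus for $D\ge 2\cdot10^5$, the least card size that works for all caterpillars of diameter $D$ is exactly $\lfloor D/2\rfloor+3$. A caterpillar with $L$ leaves has $D=n+1-L$. So Theorem~\ref{main} implies Hunter's theorem, and for $n\ge2\cdot 10^5$ it improves on the bound of \cite{kqrw} as soon as $L\ge7$. It does not supersede \cite{kqrw} for small $n$ or for $L\le4$. We have not optimized the constant $10^5$, and we do not know whether it can be omitted.

Our cards may be tiny compared with $n$. The known results which recover the degree sequence \cite{gjst} and recognize acyclicity \cite{acyclic} are therefore unavailable, and we prove substitutes. One of these, Lemma~\ref{windows}, may be useful elsewhere: it shows that the $(w+O(\sqrt D))$-deck determines the multiset of degree patterns on $w$ consecutive spine vertices. An efficient reconstruction of these patterns was sought in \cite[Section~2.1]{hunter}. The case $w=1$ gives the degree sequence from the $O(\sqrt D)$-deck.

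In Section~\ref{prelim} we translate decks into moments and outline the argument. In Section~\ref{mom} we prove Lemma~\ref{windows}. In Section~\ref{cat} we reduce Theorem~\ref{main} to a statement about words, which is proved in Section~\ref{words}. Theorem~\ref{sharp} is proved in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}

Letters of words are integers, and we identify words of length $w$ with points of $\Z^w$. The reversal of $U$ is $\rev U$. For positions in a sequence, $[a,b]$ denotes $\{a,\dots,b\}$. We use the following two theorems.

\begin{lem}[Fine and Wilf \cite{fw}]\label{finewilf}
A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lem}

\begin{lem}[Gr\"unbaum and Moore {\cite[Theorem~4]{gm}}; see also {\cite[Lemma~19]{bvw}}]\label{six}
A function $\zeta:\Z/N\Z\to\Z$ is determined up to translation, among such functions, by its autocorrelations $\sum_i\zeta_{i+t_1}\cdots\zeta_{i+t_j}$, where $1\le j\le6$ and $t_1,\dots,t_j\in\Z/N\Z$.
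\end{lem}

Throughout, $G$ is an $n$-vertex caterpillar with spine $v_1,\dots,v_k$, so that $D=k+1$. Its \emph{word} $x_1\cdots x_k$ is given by $x_i=\deg(v_i)-1\ge1$. We put $x_i=0$ for all other $i\in\Z$.

Suppose $H$ is a graph with $\mathcal D_\ell(H)=\mathcal D_\ell(G)$, where $7\le \ell\le n$. By Kelly's lemma, $G$ and $H$ contain equally many copies of each graph on at most $\ell$ vertices. So $H$ has $n$ vertices and $n-1$ edges, no cycle of length at most $\ell$, and no copy of the claw with each edge subdivided once. Hence no vertex of $H$ has three non-leaf neighbors. Each component of $H$ is therefore $K_1$, $K_2$, a caterpillar, or a cycle with pendant leaves, and by the edge count exactly one component is a tree.

Label each vertex of $H$ of degree other than $1$ by its degree minus one. The tree component gives a word $y_1\cdots y_{k'}$, which we again extend by zeros. (It is empty for $K_2$, and is the letter $-1$ for $K_1$.) Every other component gives a cyclic word with positive letters and length greater than $\ell$.

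For $U\in\Z^w\setminus\{0\}$, let $\mu_w^H(U)$ be the number of occurrences of $U$ in $y$ and in these cyclic words, plus the number of occurrences of $\rev U$. Occurrences may overlap the padding zeros. We call $U$ a \emph{window} of $H$ if $\mu^H_w(U)>0$. Define $\mu_w^G$ in the same way, and put
\[\nu_w=\mu_w^G-\mu_w^H,\qquad \nu_w(f)=\sum_U\nu_w(U)f(U).\]
Summing $\nu_w$ over all words with a given nonzero word $U$ in a given block of $w'$ consecutive positions gives $\nu_{w'}(U)$. In particular $\nu_w=0$ implies $\nu_{w'}=0$ for $w'\le w$.

Reading subgraph counts as moments is an idea from \cite{gjst}, applied to spines in \cite{hunter}. We need the following form of it.

\begin{lem}\label{moments}
We have $\nu_w(f)=0$ for every $f\in\R[\xi_1,\dots,\xi_w]$ with $f(0)=0$ and $w+\deg f\le\ell$. Conversely, for any $2\le\ell\le n$, a caterpillar $H$ satisfying these equations has the same $\ell$-deck as $G$.
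\end{lem}

\begin{proof}
Write $(\xi)_e=\xi(\xi-1)\cdots(\xi-e+1)$. The number of labelled stars with $e$ leaves is $\sum_v(\deg v)_e$. Taking $0\le e\le\ell-1$ gives the case $w=1$.

For $w\ge2$, it is enough to treat polynomials divisible by $\xi_1\xi_w$, since other monomials are covered by smaller $w$. Given $e_1,\dots,e_w\ge0$ with $e_1,e_w\ge1$, attach $e_i$ leaves to the $i$th vertex of a $w$-vertex path. Suppose the resulting tree has $w+\sum e_i\le\ell$ vertices. As there are no short cycles, its number of labelled copies in $H$ is
\[\sum_\xi\mu^H_w(\xi)\,(\xi_1)_{e_1}(\xi_w)_{e_w}\prod_{1<i<w}(\xi_i-1)_{e_i},\]
and similarly for $G$. The polynomial here has leading term $\prod\xi_i^{e_i}$. So these polynomials span the multiples of $\xi_1\xi_w$ of degree at most $\ell-w$.

For the converse, $H$ has $2+\sum y_i=n$ vertices, and the same formulas show that $G$ and $H$ have equally many induced copies of each connected graph on at most $\ell$ vertices. For a disconnected graph $F$, the product of the counts of its components is a positive multiple of the count of $F$, plus a fixed combination of counts of graphs having fewer vertices, or equally many vertices and more edges. Induction finishes the proof.
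\end{proof}

\subsection{Outline}

Letters may be arbitrarily large, so we avoid any argument which depends on their size. Instead we use that $G$ has few windows and that $\mu^H_w$ is nonnegative. Linear algebra then shows that the support of $\nu_w$ obeys a short linear recurrence, which leads to $\nu_w=0$ for $w\le\ell-O(\sqrt D)$.

When $\ell\ge\lfloor D/2\rfloor+3$, it follows that $H$ has the same two ends as $G$, up to a central stretch of length $O(\sqrt\ell)$. Quadratic moments then rule out a cycle in $H$. Finally we describe how two words can differ in a short stretch and still have the same short windows. The description is precise enough that moments of degree at most four detect the difference, and degree three is enough when there is no room for degree four.

\section{From moments to windows}\label{mom}

The goal of this section is the following.

\begin{lem}\label{windows}
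Let $h\ge8$ be an integer with $h^2>D$. If $\ell\ge17h+4$ and $\mathcal D_\ell(H)=\mathcal D_\ell(G)$, then $\nu_w=0$ for all $w\le\ell-9h-4$.
\end{lem}

We first show that, outside a small subspace, any point can be separated from a finite set by a polynomial of low degree.

\begin{lem}\label{peel}
Let $\Omega\subset\R^w\setminus\{0\}$ be finite and let $h\ge1$. There is a subspace $F$ with $\dim F\le|\Omega|/(h+1)$ such that, for every $p\notin F$, some polynomial of degree at most $2h+1$ vanishes on $(F\cup\Omega)\setminus\{p\}$ but not at $p$.
\end{lem}

\begin{proof}
Starting with $\Omega_0=\Omega$, choose a basis $J_i\subset\Omega_i$ of $\spn\Omega_i$ and put $\Omega_{i+1}=\Omega_i\setminus J_i$. Let $F=\spn\Omega_h$. The sets $J_0,\dots,J_h$ are disjoint and each has size at least $\dim F$, which gives the dimension bound.

Given $p\notin F$, we multiply together affine functions which are nonzero at $p$. The first is chosen to vanish on $F$. Now let $i<h$. If $p\notin\spn J_i$, one more factor vanishes on $J_i$. Otherwise some $e\in J_i$ has a nonzero coefficient in the expansion of $p$. Then $p\notin\spn(J_i\setminus\{e\})$, so one factor vanishes on $J_i\setminus\{e\}$, and if $e\ne p$ we take another which vanishes at $e$.
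\end{proof}

\begin{proof}[Proof of Lemma~\ref{windows}]
Let $v_0=\min\{\ell-9h-4,h^2\}\ge8h$. It suffices to prove $\nu_{v_0}=0$. Indeed, if $v_0=h^2\ge k+2$, this shows that $0x_1\cdots x_k0$ is a window of $H$, and so $H\cong G$.

\emph{Step 1: a recurrence.} Put $w=v_0+5h$, and apply Lemma~\ref{peel} to $\Omega=\supp\mu^G_w$. Since
\[|\Omega|\le2(k+w-1)\le4h^2+10h-6<(5h+1)(h+1),\]
we get $\dim F\le5h$. Take $p\in\Z^w\setminus F$, and let $q$ be the polynomial given by that lemma. The polynomial $q(\xi)^2\|\xi-p\|_2^2$ is nonnegative, vanishes on $\Omega\cup\{0\}$, and has degree at most $4h+4\le\ell-w$. By Lemma~\ref{moments} it vanishes on every window of $H$ too. Thus $q$ vanishes on $\supp\nu_w\setminus\{p\}$, and $0=\nu_w(q)=q(p)\nu_w(p)$. We conclude that $\supp\nu_w\subset F$.

The last $5h+1$ coordinates are linearly dependent on $F$. So for some $v\in[v_0,w]$ there is a relation
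\begin{equation}\label{rec}
\xi_v=\gamma_1\xi_{v-1}+\dots+\gamma_{5h}\xi_{v-5h}
\end{equation}
on $F$. It holds on $\supp\nu_v$, since each word there is a prefix of a word in $\supp\nu_w$. We will show that $\nu_v=0$.

\emph{Step 2: periodicity.} Form a digraph on $\supp\nu_v$ with an arc from $\alpha U$ to $U\beta$ whenever $\alpha,\beta$ are letters. By \eqref{rec}, all outdegrees are at most one. If $U\beta\in\supp\nu_v$, then \eqref{rec} shows that $U\ne0$ and that
\[\nu_v(U\beta)=\nu_{v-1}(U)=\sum_\alpha\nu_v(\alpha U).\]
So all indegrees are at least one. The digraph is therefore a disjoint union of directed cycles, and $\nu_v$ is constant on each. We call these cycles \emph{orbits}. An orbit consists of the length-$v$ factors of a periodic integer sequence satisfying the recurrence \eqref{rec}.

Such a sequence has no zero letter. Otherwise it has a nonzero letter followed by a zero. The nonzero letters of any window are consecutive, so the window starting at that nonzero letter would have the zero word as its successor, which is impossible.

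Let $g$ be the number of orbits on which $\nu_v$ is positive. Their windows are factors of $x_1\cdots x_k$ or of its reversal. Two such factors read in the same direction, and starting at most $3h$ apart, overlap in at least $5h$ letters. By \eqref{rec} they belong to the same orbit. Hence $g\le2\lceil k/(3h)\rceil\le2(h+2)/3$.

\emph{Step 3: there are no orbits.} Let $N$ be a common period of the orbits. On the space of $N$-periodic solutions of \eqref{rec}, every term is a linear function of the first $5h$ terms. So the autocorrelations in Lemma~\ref{six} are polynomials in $\xi_1,\dots,\xi_{5h}$ of degree at most six, without constant term. They are constant on each orbit, and they distinguish the orbits from one another and from zero. A generic linear combination $\theta$ of them thus takes distinct nonzero values on distinct orbits.

Let $\theta_1,\dots,\theta_g$ be its values on the positive orbits, and put $f=\theta^2\prod_i(\theta-\theta_i)^2$. This involves $5h$ consecutive variables and has degree at most $12(g+1)\le8h+28\le\ell-5h$. Hence $\nu_v(f)=0$. But $f$ vanishes on the positive orbits and is positive on the others, so there are no others. Now $\nu_v(\xi_1^2)=0$ gives $\nu_v=0$.
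\end{proof}

\section{Reconstructing the caterpillar}\label{cat}

Note that $\ell\ge\lfloor D/2\rfloor+3$ is equivalent to $k\le2\ell-6$. In Section~\ref{words} we prove the following.

\begin{lem}\label{center}
Let $G,H$ be caterpillars with the same $\ell$-deck, whose words $x\ne y$ have the same length $k\le2\ell-6$. Let $a$ and $b$ be the first and last positions where they differ, and put $c=b-a+1$. Suppose that $a>5c$, that $b\le k-5c$, and that $\nu_w=0$ for $w\le11c$. Then $y_1\cdots y_k=x_k\cdots x_1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemma~\ref{center}]
Let $\mathcal D_\ell(H)=\mathcal D_\ell(G)$. Put $h=\lceil\sqrt{2\ell}\rceil$ and $t=\ell-9h-5$. As $\ell\ge10^5$, we have $207h+48\le\ell$, and in particular $t\ge4\ell/5$. Lemma~\ref{windows} gives $\nu_w=0$ for $w\le t+1$.

The windows of $G$ of length $t+1$ which start with a zero followed by a nonzero letter are $0x_1\cdots x_t$ and $0x_k\cdots x_{k-t+1}$. Compare these with the corresponding windows of $H$, and put $s=k-k'$. After possibly reversing $y$, we obtain
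\[y_i=x_i\quad(i\le t),\qquad y_i=x_{i+s}\quad(i>k'-t).\]
Since $\nu_1=0$, the cycles of $H$ have total length $s$.

Suppose $s>0$. Cycles of $H$ are longer than $\ell$, so there is exactly one, with cyclic word $C$ say. Also $t\le k'\le\ell-7$. We have $x_i=x_{i+s}$ for $i\in[k'-t+1,t]$. Extend this interval to a maximal interval $[p+1,q-1]$ with the same property. Since $x_0=0\ne x_s$ and $x_{k'+1}\ne0=x_{k+1}$, we have $q-p\le k'+1\le\ell-3$. On the other hand,
\[q-p-1\ge2t-\ell\ge(2\ell-t)/2\ge s/2.\]
Moreover $y_i=x_i$ for $i<q$, and $y_i=x_{i+s}$ for $i>p$.

Let $\zeta$ be the $s$-periodic sequence which agrees with $x$ on $[p+1,q+s-1]$. Write $R_x(d)=\sum_ix_ix_{i+d}$, and define $R_y,R_C,R_\zeta$ similarly, summing over one period for the last two. Lemma~\ref{moments} gives $R_x(d)=R_y(d)+R_C(d)$ for $0\le d\le\ell-3$. Splitting the sum $R_x(d)$ into the ranges $i\le p$, $p<i\le p+s$ and $i>p+s$, we find that
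\[R_x(d)-R_y(d)-R_\zeta(d)=\begin{cases}0&\text{if }0\le d<q-p,\\ (x_p-x_{p+s})(x_q-x_{q+s})\ne0&\text{if }d=q-p.\end{cases}\]
So $R_C$ and $R_\zeta$ agree for $0\le d\le s/2$, but not for $d=q-p$. This is impossible, because both are even and $s$-periodic functions of $d$.

Thus $s=0$, and $H$ is a caterpillar whose word agrees with $x$ outside $[t+1,k-t]$. If $y\ne x$, then $c\le k-2t\le18h+4$, so $11c\le t+1$. Lemma~\ref{center} applies, and $H\cong G$.
\end{proof}

\section{Unoriented words differing in a short stretch}\label{words}

\subsection{Switches}

A \emph{pair} consists of two sequences $x,y:\Z\to\Z$ which differ at positions $a$ and $b$ and agree outside $[a,b]$. Its \emph{centers} are $V=x|_{[a,b]}$ and $V'=y|_{[a,b]}$. Its \emph{contexts} are the sequences $\lambda_i=x_{a-i}$ and $\rho_i=x_{b+i}$, for $i\ge1$. We write
\[W_m=\lambda_m\cdots\lambda_1,\qquad Z_m=\rho_m\cdots\rho_1.\]
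Let $\langle U\rangle$ be the sum of unit masses at $U$ and $\rev U$. For any pair we put $\nu_w=\sum_I(\langle x|_I\rangle-\langle y|_I\rangle)$, summed over the intervals $I$ of length $w$ which meet $[a,b]$. This agrees with the earlier definition in the setting of Lemma~\ref{center}. The pair is \emph{balanced} if $\nu_w=0$ for all $w$.

Without reversals, balanced pairs are the indistinguishable asymptotic pairs of Barbieri, Labb\'e and Starosta \cite{bls}, who related them to Sturmian words. The rearrangements below are also akin to those of Ukkonen \cite{ukkonen}. We need finite versions which allow reversals, and we prove them directly.

For letters $p,p',q,q'$ and a word $N$, define the \emph{switch}
\[[p,p';N;q,q']=\langle pNq\rangle-\langle p'Nq\rangle-\langle pNq'\rangle+\langle p'Nq'\rangle.\]
It can also be written in the \emph{reversed form} $[q,q';\rev N;p,p']$. Its \emph{weight} is $(p-p')(q-q')$, and a switch of weight zero is zero.

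Suppose that $(x^\circ,y^\circ)$ is a balanced pair with the same centers as $(x,y)$, and that its contexts $\lambda^\circ,\rho^\circ$ agree with $\lambda,\rho$ in the first $m$ terms. We then write
\[u=\lambda_{m+1},\qquad u^\circ=\lambda^\circ_{m+1},\qquad z=\rho_{m+1},\qquad z^\circ=\rho^\circ_{m+1}.\]
Among intervals of length at most $m+2$ meeting $[a,b]$, only $[a-m-1,a]$ and $[b,b+m+1]$ can distinguish the two pairs. Hence $\nu_w=0$ for $w\le m+1$, and
\begin{equation}\label{two}
\nu_{m+2}=[u,u^\circ;W_m;x_a,y_a]+[z,z^\circ;Z_m;x_b,y_b].
\end{equation}

A pair is an \emph{inversion} if $V'=\rev V$. Its \emph{depth} is the number $m\le\infty$ of initial terms in which $\lambda$ and $\rho$ agree. An inversion of infinite depth is balanced, since $y$ is a reflection of $x$. For finite $m$ we may therefore take $\lambda^\circ=\rho^\circ=\rho$ above. We get $\nu_w=0$ for $w\le m+1$, and
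\begin{equation}\label{one}
\nu_{m+2}=[\lambda_{m+1},\rho_{m+1};W_m;x_a,y_a],
\end{equation}
a switch of nonzero weight.

\begin{lem}\label{switch}
Let $\sigma_i=[p_i,p_i';N_i;q_i,q_i']$, for $i=1,2$, be switches on words of the same length, not both of weight zero. Suppose $\sigma_1+\sigma_2$ annihilates all polynomials of degree at most $r$.
\begin{enumerate}
\item[(i)] If $r\ge2$, the weights sum to zero. In particular neither is zero.
\item[(ii)] If $r\ge3$, then $p_i+p_i'+q_i+q_i'$ and the vector $N_i+\rev{N_i}$ do not depend on $i$.
\item[(iii)] If $r\ge4$, the following holds after possibly writing $\sigma_2$ in reversed form. We have $N_1=N_2$, and if $\{p_1,p_1'\}$ meets $\{p_2,p_2'\}$, then these sets are equal and $\{q_1,q_1'\}=\{q_2,q_2'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the length and $\omega_i$ the weights. The four words defining $\sigma_i$ are the corners of a rectangle in $\R^w$, with midpoint $o_i$ say. Let $\pi_i$ be the average of the uniform distributions on this rectangle and on its reversal. Then
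\[\sigma_i(f)=2\omega_i\int\partial_1\partial_wf\,d\pi_i.\]
Every polynomial of degree at most $r-2$ has the form $\partial_1\partial_wf$ with $\deg f\le r$. This gives (i), and shows that $\pi_1,\pi_2$ have the same moments up to degree $r-2$. The mean of $\pi_i$ is $(o_i+\rev{o_i})/2$, which gives (ii).

The covariance matrix of $\pi_i$ is $\eta_i\eta_i^{T}+\kappa_i\operatorname{diag}(1,0,\dots,0,1)$, where $\eta_i=(o_i-\rev{o_i})/2$ and $\kappa_i$ is a scalar. The variance of $\xi_1+\xi_w$ is $2\kappa_i$. So $r\ge4$ gives $\kappa_1=\kappa_2$, and then $\eta_1=\pm\eta_2$. After possibly reversing $\sigma_2$ we have $o_1=o_2$, and hence $N_1=N_2$. If the first sides of the rectangles share an endpoint, they coincide, as they have the same midpoint. By (i) the second sides then have equal lengths, so they coincide too.
\end{proof}

For the rest of this section, $x$ and $y$ are as in Lemma~\ref{center}, and we suppose for a contradiction that they are not reversals of each other. We may interchange $x$ and $y$, or reflect both, whenever convenient. By Lemma~\ref{moments} and $k\le2\ell-6$,
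\begin{equation}\label{budget}
\nu_{m+2}\text{ annihilates all polynomials of degree at most }\lceil(k-2m)/2\rceil+1.
\end{equation}
If $(x,y)$ were an inversion, its depth $m$ would be finite with $2m+c\le k$, and \eqref{one} would contradict \eqref{budget} and Lemma~\ref{switch}(i). Therefore
\begin{equation}\label{notinv}
V'\ne\rev V.
\end{equation}
Since $\nu_1=0$, the word $V'$ is a rearrangement of $V$. It follows that $c\ge3$.

\subsection{Slides}

Consider a pair $(x^\circ,y^\circ)$ with centers $V,V'$ at $[a,b]$, such that $y^\circ_{i+s}=x^\circ_i$ for all $i$, for some \emph{shift} $s\ne0$. Both its contexts have period $|s|$. Interchanging the sequences changes the sign of $s$. If $s>0$, we put $\Pi=\lambda^\circ_s\cdots\lambda^\circ_1$ and $\Pi'=\rho^\circ_1\cdots\rho^\circ_s$, and then
\begin{equation}\label{conj}
V'\Pi'=\Pi V.
\end{equation}
For this pair, $\nu_w$ counts the windows of the cyclic word $\Pi'$ minus those of the cyclic word $\Pi$. So the pair is balanced exactly when $\Pi'$ is a rotation of $\Pi$ or of $\rev\Pi$, and this holds as soon as its $\nu_w$ vanishes for one $w\ge s$.

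A \emph{slide} is a balanced pair of this kind whose letters are all positive. Its \emph{depth} is the largest $m$ such that $\lambda^\circ,\rho^\circ$ agree with $\lambda,\rho$ in the first $m$ terms. Positivity gives $2m+c\le k$. For this $m$, at least one switch in \eqref{two} has nonzero weight.

\begin{lem}\label{exists}
There is a slide whose depth $m$ and shift $s$ satisfy $m\ge\max\{3c,|s|\}$.
\end{lem}

\begin{proof}
Let $j\in\{3c,4c,5c\}$ and $J=[a-j,b+j]$. We have $x|_J\ne y|_J$ and $\nu_{2j+c}=0$. So on some interval $I$, read in some direction, $y$ spells $x|_J$ and $x$ does not. Thus $I$ meets $\Delta=\{i:x_i\ne y_i\}$, and there is a translation or reflection $\tau$ of $\Z$ with $\tau(J)=I$ and $y_{\tau(i)}=x_i$ for $i\in J$.

Suppose $\tau$ is a reflection. For $i\in I\cap\Delta$, both $i$ and $\tau(i)$ lie in $J$. So $y_{\tau(i)}=x_i$ and $y_i=x_{\tau(i)}$, whence $\tau(i)\in\Delta$. As one such $i$ exists and $j\ge c$, we get $\tau([a,b])\subset J$, that is, $[a,b]\subset I$. Hence $\tau$ preserves $\Delta$ and swaps $a$ with $b$. This contradicts \eqref{notinv}.

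So $\tau$ is a translation by some $s_j$ with $0<|s_j|<j+c$. We claim that $|s_j|\le j$ for one of the three values of $j$. If not, take $j<j'$ for which $s_j,s_{j'}$ have the same sign, say positive. Then $p=s_{j'}-s_j$ satisfies $0<p<3c\le j$. With $J=[a-j,b+j]$, we have $x_{i+p}=y_{i+s_{j'}}=x_i$ whenever $i,i+p\in J$. So $x|_J$ has period $p$, and hence so does $y|_{J+s_j}$. Both intervals contain $b$ and $b+p$, so $y_b=y_{b+p}=x_{b+p}=x_b$, a contradiction.

Now fix $j$ with $|s_j|\le j$. The first $j$ terms of each context are positive and have period $|s_j|$. Extending them periodically gives a pair with shift $s_j$. Its $\nu_j$ equals that of $(x,y)$, which is zero, so it is balanced.
\end{proof}

Suppose a slide has shift $s>0$, and that $\lambda_j^\circ\cdots\lambda_1^\circ$ and $\rho_1^\circ\cdots\rho_j^\circ$ are the same word $W$ for some $j\ge s$. Then $W$ starts with $Q=\Pi'$, and the shift relation gives $QWV=WV'Q$. So there is a nonempty word $P$ with
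\begin{equation}\label{PQ}
WV=PQ,\qquad WV'=QP,\qquad x^\circ=\cdots QQ\,(PQ)\,QQ\cdots.
\end{equation}
The next lemma follows by applying to $P$ and $Q$ the Euclidean algorithm familiar from the theory of standard Sturmian words \cite[Chapter~2]{lothaire}.

\begin{lem}\label{blocks}
Consider a slide with $s>0$ in which $\Pi'$ is a rotation of $\Pi$. There are nonempty words $A,B$, a possibly empty word $M$, and words $C_1,C_2,\ldots\in\{A,B\}$ such that $V=AMB$, $V'=BMA$, and
\[x^\circ=\cdots C_2MC_1M\;V\;MC_1MC_2\cdots.\]
\end{lem}

\begin{proof}
Since $\Pi'$ is a rotation of $\Pi$, we can choose $j$ so that \eqref{PQ} holds. We claim that whenever $WV=PQ$ and $WV'=QP$, there are $A,M,B$ factoring $V,V'$ as required, and binary words $\mathsf w,\mathsf p,\mathsf q$, such that $\mathsf w$, $\mathsf{pw}$ and $\mathsf{qw}$ are palindromes and
\[W=\varphi(\mathsf w)M,\qquad P=\varphi(\mathsf p),\qquad Q=\varphi(\mathsf q).\]
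Here $\varphi$ is the substitution $0\mapsto MA$, $1\mapsto MB$.

We induct on $|W|$, noting that $P,Q$ are distinct and nonempty because $V\ne V'$. If both are longer than $W$, write $P=WA$ and $Q=WB$, and take $M=W$, $\mathsf p=0$, $\mathsf q=1$ and $\mathsf w$ empty. Otherwise we may assume by symmetry that $|Q|\le\min\{|P|,|W|\}$. Then $W=QW^*$ and $P=QP^*$, with $W^*V=P^*Q$ and $W^*V'=QP^*$. Induction provides $\mathsf w^*,\mathsf p^*,\mathsf q$. Put $\mathsf w=\mathsf q\mathsf w^*=\mathsf w^*\rev{\mathsf q}$ and $\mathsf p=\mathsf q\mathsf p^*$. Then $\mathsf{qw}=\mathsf q\mathsf w^*\rev{\mathsf q}$ and $\mathsf{pw}=\mathsf q\mathsf p^*\mathsf w^*\rev{\mathsf q}$ are palindromes, which proves the claim.

For each $i$, the center of $x^\circ$ is both preceded and followed by $Q^iW=\varphi(\mathsf q^i\mathsf w)M$. Since $\mathsf{qw}=\mathsf w\rev{\mathsf q}$, the word $\mathsf q^i\mathsf w$ is a palindrome, and the lemma follows.
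\end{proof}

We can now treat the case in which \eqref{budget} only allows degree three.

\begin{lem}\label{room}
Every slide of depth $m\ge3$ satisfies $k-2m\ge5$.
\end{lem}

\begin{proof}
Suppose $k-2m\le4$, and assume $s>0$. Then $c\in\{3,4\}$, at least one of $u,z$ is zero, and both are zero if $c=4$. Put $\delta_i=\rho_i^\circ-\lambda_i^\circ$. By \eqref{two}, \eqref{budget} and Lemma~\ref{switch}(i),(ii),
\begin{gather}
(u-u^\circ)(x_a-y_a)+(z-z^\circ)(x_b-y_b)=0,\label{E1}\\
x_a+y_a-x_b-y_b=\delta_{m+1}+z-u,\label{E2}\\
\delta_i+\delta_{m+1-i}=0\qquad(1\le i\le m).\label{E3}
\end{gather}

\emph{Case 1: $\Pi'$ is not a rotation of $\Pi$.} Then $\Pi'$ is a rotation of $\rev\Pi$, and these cyclic words have no reflection symmetry. In particular $s\ge3$.

If $s<c$, then $s=3$, $c=4$, and $\Pi$ has three distinct letters. We have $\Pi'\ne\rev\Pi$, as otherwise \eqref{conj} gives $V'=\rev V$. So $\delta$ has period $3$ and no zero term. Choosing $i\in[1,3]$ with $2i\equiv m+1\pmod3$ contradicts \eqref{E3}.

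If $s\ge c$, then \eqref{conj} gives $\Pi=V'C$ and $\Pi'=CV$ for some word $C$. So a reflection $\tau$ of $\Z/s\Z$ carries $VC$ to $V'C$. It permutes the positions where these words differ, and fixes none of them. These positions lie in $[1,c]$ and include $1$ and $c$, while $\tau(1)\ne c$ by \eqref{notinv}. Hence they are $1,2,3,4$. As $\tau(2)\ne2$, we must have $\tau(1)=2$ and $\tau(3)=4$, which forces $s=4$. Write $V=\alpha_1\alpha_2\alpha_3\alpha_4$, so that $V'=\alpha_2\alpha_1\alpha_4\alpha_3$. Then
\[\delta_1=\alpha_1-\alpha_3,\qquad\delta_2=\alpha_2-\alpha_4,\qquad\delta_{i+2}=-\delta_i.\]
No $\delta_i$ is zero, since the cyclic word $V$ has no reflection symmetry. Thus $m$ is even by \eqref{E3}. Also \eqref{E2} reads $\delta_{m+1}=\delta_1+\delta_2$. If $4\mid m$, this gives $\delta_2=0$. If $m\equiv2\pmod4$, then \eqref{E3} gives $\delta_1+\delta_2=0$, so $\delta_{m+1}=0$. Both are impossible.

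\emph{Case 2: $\Pi'$ is a rotation of $\Pi$.} Apply Lemma~\ref{blocks}. The blocks $A,M,B$ have length at most three. For a nonempty block $C$, let $g(C)$ be its first letter minus its last letter. Then $g(C)=0$ exactly when $C$ is a palindrome, and the left side of \eqref{E2} is $g(A)+g(B)$. By \eqref{notinv}, some block is not a palindrome.

The sequence $\delta$ is a concatenation of vectors $C-\rev C$, each of the form $(0)$, $(g,-g)$ or $(g,0,-g)$. By \eqref{E3} we have $\delta_1+\dots+\delta_m=0$. So either $\delta_{m+1}=0$, or position $m+1$ starts a block $C$ with $g(C)\ne0$. In the latter case $z^\circ$ and $u^\circ$ are the first and last letters of $C$. There are three possibilities.

(a) \emph{$u=z=0$ and $\delta_{m+1}\ne0$.} By \eqref{E2}, $g(A)+g(B)=g(C)$. If $C$ is the block $M$, then $A$ and $B$ are single letters and $g(C)=0$, which is false. So by symmetry $C=A$ and $g(B)=0$. The left side of \eqref{E1} is now $-g(A)$ times the first letter of $B$, which is nonzero.

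(b) \emph{$u=z=0$ and $\delta_{m+1}=0$.} Here \eqref{E1} gives $g(A)=g(B)$, and \eqref{E2} gives $g(A)+g(B)=0$. So $M$ is not a palindrome, and $(|A|,|M|,|B|)=(1,2,1)$. Thus $\delta$ repeats the pattern $(g(M),-g(M),0)$, and $\delta_{m-1}=g(M)\ne0$. The word $y$ is obtained by exchanging $x_a$ and $x_b=x_{a+3}$, and therefore
\[\sum_i(x_ix_{i+m+2}-y_iy_{i+m+2})=(x_a-x_b)\,\delta_{m-1}\ne0.\]
This contradicts Lemma~\ref{moments} for $f=\xi_1\xi_{m+3}$, since $\ell\ge k/2+3=m+5$.

(c) \emph{One of $u,z$ is nonzero.} Then $c=3$. By symmetry we may assume that $u=0$, that $M$ is empty, and that $A=\alpha\beta$ and $B=\gamma$ for letters with $\alpha\ne\beta$. By \eqref{E2}, $z=g(A)-\delta_{m+1}$. Since $z\ne0$, we have $\delta_{m+1}=0$. Hence $z=\alpha-\beta$ and $u^\circ=z^\circ=\gamma$. The left side of \eqref{E1} is
\[-\gamma(\alpha-\gamma)+(\alpha-\beta-\gamma)(\gamma-\beta)=\beta(\beta-\alpha)\ne0.\qedhere\]
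\end{proof}

\subsection{A deepest slide}

Call a slide of depth $m$ and shift $s$ \emph{proper} if $|s|\le m$ or $W_m\ne\rev{Z_m}$.

Suppose that a slide has depth $m\ge s>0$ and $W_m=\rev{Z_m}$. Then \eqref{PQ} holds with $W=W_m$, and we define its \emph{companion} to be the pair
\[\cdots PP\,(PQ)\,PP\cdots,\qquad\cdots PP\,(QP)\,PP\cdots,\]
with the bracketed words at $[a-m,b]$. This is a slide with shift $-|P|=-(m+c-s)$. The word $W$ is a prefix of both $QQ\cdots$ and $PQQ\cdots$, hence of $PW$, and hence of $PP\cdots$. So the companion has depth at least $m$. Also $PW$ is a common prefix of $PP\cdots$ and $WVQQ\cdots$. Reading off the $(m+1)$st terms of the left and right contexts, we get
\begin{equation}\label{next}
(x_b,y_a)\ \text{ for the slide},\qquad (y_b,x_a)\ \text{ for its companion}.
\end{equation}

\begin{lem}\label{proper}
In this situation, if $m\ge c$ and the companion has depth $m'>m$, then the companion is proper.
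\end{lem}

\begin{proof}
Otherwise $m'<m+c-s$ and $W_{m'}=\rev{Z_{m'}}$. This word begins and ends with $W$, so it has period $p=m'-m$. Now $W$ has periods $p$ and $s$, with $p+s<c\le m$. By Lemma~\ref{finewilf} it has period $\gcd(p,s)$, and therefore so does $W_{m'}$. The first $m'$ terms of both contexts then have period $s$, so the original slide has depth at least $m'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{center}]
Choose a proper slide of the largest possible depth $m$. By Lemma~\ref{exists} it exists and $m\ge3c$.

\emph{Case 1: $W_m\ne Z_m$.} Assume $s>0$. By Lemma~\ref{room} and \eqref{budget}, Lemma~\ref{switch}(iii) applies to the switches in \eqref{two}, and it must use the reversed form of the second. So $W_m=\rev{Z_m}$, and $s\le m$ because the slide is proper. By \eqref{next}, the switches are $[u,x_b;W_m;x_a,y_a]$ and $[x_b,y_b;W_m;z,y_a]$. Their first pairs share the letter $x_b$, so $u=y_b$ and $z=x_a$. By \eqref{next} again, the companion has depth greater than $m$. It is proper by Lemma~\ref{proper}, contradicting the choice of $m$.

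\emph{Case 2: $W_m=Z_m$.} We now work with the slide from Lemma~\ref{exists}, of depth $m_0\le m$ and shift $s$, and take $u,u^\circ$ to refer to it. As $|s|\le m_0$, we have $\lambda^\circ=\rho^\circ$. By reflecting and interchanging, we may assume $u\ne u^\circ$ and $s>0$. Put $W=W_{m_0}$, and note that $u^\circ$ is the $s$th letter of $W$.

Equation \eqref{conj} reads $V'\rev\Pi=\Pi V$. If $s\ge c$, this gives $V'=\rev V$. So by \eqref{notinv} we have $s<c$ and
\[V=E\rev\Pi,\qquad V'=\Pi E,\]
where $E$ is not a palindrome. Write $E=SE_0\rev S$, where the first letter $e$ of $E_0$ differs from its last letter $e'$. Let $x'$ be obtained from $x$ by reversing $E_0$.

The pair $(x,x')$ is an inversion. Its contexts are $\rev S\lambda$ and $\rev S\,\rev\Pi\rho$, so its depth is exactly $m_1=m_0+|S|$. The pair $(x',y)$ is also an inversion, with centers $\rev E\,\rev\Pi$ and $\Pi E$ and contexts $\lambda,\rho$; here $x'_a=y_b\ne x_b=y_a$. Each $\nu_w$ for $(x,y)$ is the sum of those for these two pairs.

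We have $k-2m_1\ge c-2|S|\ge3$. If the two inversions had different depths, then by \eqref{one} the first nonzero $\nu_w$ would be a single switch with $w\le m_1+2$, contrary to \eqref{budget} and Lemma~\ref{switch}(i). So $\lambda$ and $\rho$ agree in exactly $m_1$ initial terms. This gives $m_1\ge m$ and $k-2m_1\ge c$. It follows that $k-2m_1\ge5$: if $S$ is empty this is Lemma~\ref{room}, and otherwise $c\ge5$. Writing $W_{m_1}=TW$, we may thus apply Lemma~\ref{switch}(iii) to
\[\nu_{m_1+2}=[u,u^\circ;WS;e,e']+[\lambda_{m_1+1},\rho_{m_1+1};TW;y_b,y_a].\]

Suppose its conclusion holds without reversal, so that $WS=TW$. If $S$ is nonempty, the letters of this word in positions $|S|$ and $|S|+s$ are $u$ and $u^\circ$. They lie in the prefix $W$, which has period $s$, contradicting $u\ne u^\circ$. If $S$ is empty, the first pairs share the letter $u=\lambda_{m_1+1}$, so $\{e,e'\}=\{y_b,y_a\}$. But here $e=x_a$ and $e'=y_b$, so $x_a=y_a$, again a contradiction.

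So the conclusion holds for the reversed form $[y_b,y_a;\rev W\,\rev T;\lambda_{m_1+1},\rho_{m_1+1}]$. Thus $W$ is a palindrome and $T=\rev S$. The $s$th letter of $W$ is then $\lambda_s$, the first letter of $\Pi$, so $u^\circ=y_a$. The first pairs meet, which gives $u=y_b$ and $\{e,e'\}=\{\lambda_{m_1+1},\rho_{m_1+1}\}$. As the weights sum to zero, $\lambda_{m_1+1}=e'$ and $\rho_{m_1+1}=e$. Hence in $x$ the center is preceded by $e'\rev SW$, a suffix of $EW$, and followed by $WSe$, a prefix of $WE$.

Since $W_{m_0}=\rev{Z_{m_0}}$, our slide has a companion, with $P=WE$. We have just shown that this companion has depth at least $m_1+1>m$. It is proper by Lemma~\ref{proper}, which is the final contradiction.
\end{proof}

\section{Sharpness}\label{lower}

The examples come from making the two weights in \eqref{two} cancel.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Below, exponents denote repeated letters. For $D=2m+5$ with $m\ge0$, take the caterpillars with words
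\[x=2^m\,(1\,3\,2)\,2^m\,4,\qquad y=2^m\,(2\,1\,3)\,2^m\,4.\]
Replacing both contexts by the constant sequence $2$ gives a balanced pair, with shift $1$. In \eqref{two} we have $(u,u^\circ,z,z^\circ)=(0,2,4,2)$, so the weights are $2$ and $-2$.

For $D=2m+4$ with $m\ge1$, take
\[x=2\,3^{m-1}\,(3\,1\,2)\,3^{m-1}\,1,\qquad y=2\,3^{m-1}\,(1\,2\,3)\,3^{m-1}\,1.\]
With $Q=3^{m-1}\,1\,2$, we compare with the balanced pair $\cdots QQ\,(3Q)\,QQ\cdots$ and $\cdots QQ\,(Q3)\,QQ\cdots$, which has shift $m+1$. Now $(u,u^\circ,z,z^\circ)=(0,1,0,2)$, so the weights are $-2$ and $2$.

In both cases $\nu_w=0$ for $w\le m+1$, and $\nu_{m+2}(\xi_1\xi_{m+2})$ is twice the sum of the weights, which is zero. These are all the equations of Lemma~\ref{moments} for $\ell=m+4=\lfloor D/2\rfloor+2$, so the $\ell$-decks agree. The caterpillars are not isomorphic, since $x\ne y$ and the first letter of $x$ differs from the last letter of $y$. Finally, multiplying all letters by a positive integer preserves the equations and makes the number of vertices arbitrarily large.
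\end{proof}

\end{document}
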